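\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\autq}{\aut(\Q,\leq)}
\newcommand{\homeo}{\operatorname{Homeo}_{+}(\R)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\set}[2]{\{#1:#2\}}

\begin{document}

\title{A short construction of a universal sequence for the
order-automorphisms of the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hyde, Jonu\v sas, Mitchell and P\'eresse proved that there are words
  $w_1,w_2,\ldots$ in two letters, involving no inverses, such that the
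  equations $w_n(a,b)=g_n$ have a simultaneous solution in $\autq$ for every
  sequence $g_1,g_2,\ldots$ in $\autq$. We give a short proof of this theorem
  from first principles. The main step stores a sequence of automorphisms in
  one square root $x$ of a fixed automorphism, and recovers the $n$th term as
  the double commutator $[s,[t^n,x]]$, where $s$ and $t$ are also fixed.

  The length of our $n$th word is linear in $n$, and the same words work for
  the orientation-preserving homeomorphisms of the real line.
\end{abstract}

\section{Introduction}

Sierpi\'nski \cite{Sierpinski} showed that countably many functions from an
infinite set to itself can always be written as compositions of two such
functions. The corresponding result for permutations is due to Galvin.

\begin{thm}[Galvin \cite{Galvin}]
  Given countably many permutations of an infinite set, there are two
  permutations of that set which generate a semigroup containing them all.
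\end{thm}

One can ask, in addition, that the compositions be specified before the
elements are known. Let $A^+$ denote the semigroup of non-empty words over an
alphabet $A$.

\begin{defn}
  Words $w_1,w_2,\ldots\in A^+$ form a \emph{universal sequence} for a group
  $G$ if, whenever $g_1,g_2,\ldots\in G$, some homomorphism $A^+\to G$ sends
  $w_n$ to $g_n$ for every $n$.
\end{defn}

We refer to \cite{HJMP2} for the history of this notion and to
\cite{Schneider} for recent examples. Our subject is the group $\autq$ of
order-preserving bijections of $\Q$. Kh\'elif \cite{Khelif} announced that it
has a universal sequence over some finite alphabet. Hyde, Jonu\v sas, Mitchell
and P\'eresse proved the following sharp form of that statement, and the
purpose of this paper is to give a simpler proof of their result.\medskip

\noindent\textbf{Main Theorem} (cf. Hyde, Jonu\v sas, Mitchell and P\'eresse
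\cite{HJMP}). \textit{The group $\autq$ has a universal sequence over an
alphabet with two letters.}\medskip

The closest related result concerns the group $\homeo$ of
orientation-preserving homeomorphisms of the line. It has a short proof, but it
uses ten generators together with their inverses.

\begin{thm}[Proposition 2.1 in Le Roux and Mann \cite{LM}]
  For every sequence $g_1,g_2,\ldots$ in $\homeo$ there are ten elements of
  $\homeo$ in terms of which each $g_n$ is a group word of length at most
  $14n+12$.
\end{thm}

We assume none of these results, but we borrow several ideas. From \cite{HJMP}
we take the general plan: rescale the given sequence, factorise its terms into
automorphisms supported on widely spaced intervals, and generate the factors
from a translation $f$ and one further element $g$. We also take from
\cite{HJMP} the way of removing inverses, in which alternating signs make $g^2$
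independent of the sequence and a power of $f$ conjugates $g^2$ to its inverse.
Shrinking the $n$th term by a power of a contraction is a device of \cite{LM}.
Recovering an element from an infinite product of its conjugates by a
commutator is classical; see Fisher \cite{Fisher}, Neumann and Neumann
\cite{NN}, and also \cite{Galvin, LM}.

The simplification lies mainly in the construction of $g$. In \cite{HJMP}, the
factors are first written as commutators, using the theorem that every element
of $\autq$ is one. Then $\Q$ is identified with a fourfold lexicographic
product, four auxiliary automorphisms are defined on it by cases, and the
resulting word is evaluated in three lemmas. Here all of this is replaced by
the identity
$$[s,[t^n,x]]=h_n$$
of Lemma \ref{lem-root} and the table in Lemma \ref{lem-pair}. The inner
commutator does two jobs. It selects the $n$th term of the sequence, and, when
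$x$, $t$ and $s$ are placed side by side in $g$, it is trivial at every
position where it is not wanted. The reduction is shorter too, because the
contraction removes the need for lattice operations and for factorisations
with a growing number of factors.

As explained in \cite[Section 1]{HJMP}, the Main Theorem implies the theorem of
Droste and Holland \cite{DH} that $\autq$ has uncountable strong cofinality.
Our proof also gives the following, at no extra cost. For comparison, the $n$th
word constructed in \cite{HJMP} has length of order $n^3$.

\begin{cor}\label{cor-extra}
  There are words $w_1,w_2,\ldots\in\{a,b\}^+$, with $w_n$ of length $O(n)$,
  which form a universal sequence for both $\autq$ and $\homeo$.
\end{cor}

Section \ref{section-prelim} fixes notation. Section \ref{section-reduction}
expresses an arbitrary sequence in terms of a translation and the elements of a
certain subgroup $K$. Section \ref{section-main} deals with sequences in $K$
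and completes the proof.

\section{Preliminaries}\label{section-prelim}

We write $G=\autq$ and $\N=\{1,2,\ldots\}$. All intervals are intervals of $\Q$.
Maps act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}h^{-1}gh$. The
\emph{support} $\supp(g)$ is the set of points moved by $g$. The conjugate
$g^h$ has support $(\supp(g))h$, and it depends only on $g$ and on the
restriction of $h$ to $\supp(g)$.

We build elements of $G$ in two ways. First, a strictly increasing map
$\Z\to\Q$ which is unbounded in both directions extends, by linear
interpolation, to an element of $G$. Second, suppose that $h_i\in G$ and
$\supp(h_i)\subseteq X_i$, where the $X_i$ are pairwise disjoint intervals. Then
$\prod_i h_i$ denotes the map which agrees with $h_i$ on each $X_i$ and fixes
all other points. It maps every $X_i$ onto itself preserving order, and so it
belongs to $G$. Such products can be conjugated and inverted factor by factor.

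For $r=1,2,3,4$ we put
$$J_r=(-r,r)\qquad\text{and}\qquad G_r=\set{h\in G}{\supp(h)\subseteq J_r}.$$
Throughout, $f$ is the translation $q\mapsto q+1$, and
$$K=\set{h\in G}{\supp(h)\subseteq J_1+80\Z}.$$
The period $80$ leaves room for ten disjoint translates of $J_4$, as Lemma
\ref{lem-pair} will require.

\section{A reduction to a subgroup}\label{section-reduction}

The reduction passes through the set
$$C=\set{e\in G}{|(k)e-k|<1\text{ for all }k\in\Z}.$$

\begin{lem}\label{lem-shrink}
  For every sequence $(g_n)_{n\in\N}$ in $G$, there are $p\in G$ and
  $e_0,e_1,\ldots\in C$ such that
  $${g_n}^p=e_0^{2n}\,e_n\,e_0^{-2n}\qquad\text{for all }n\in\N.$$
\end{lem}
\begin{proof}
  Choose integers $0<r_1<r_2<\cdots$ recursively so that $g_n$ and $g_n^{-1}$
  map $[-r_k,r_k]$ into $(-r_{k+1},r_{k+1})$ whenever $n\leq k$. Each step
  involves only finitely many conditions. Take $p\in G$ with
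  $(\pm r_k)p=\pm k$ for all $k\in\N$. Then ${g_n}^p$ and its inverse map
  $[-k,k]$ into $(-k-1,k+1)$ for all integers $k\geq n$.

  Let $e_0\in C$ halve every point of $[-1,1]$ and move every other point a
  distance $1/2$ towards $0$. Then $e_0^{2n}$ fixes $0$ and sends $\pm(k+n)$ to
  $\pm k$ for all $k\in\N$. For $n\in\N$, put
  $e_n=e_0^{-2n}\,{g_n}^p\,e_0^{2n}$. If $k\geq0$ is an integer, then the three
  factors of $e_n$, and likewise those of $e_n^{-1}$, map each of the following
  intervals into the next:
  $$[-k,k],\qquad [-k-n,k+n],\qquad (-k-n-1,k+n+1),\qquad (-k-1,k+1).$$
  In particular $|(0)e_n|<1$. For $k\geq1$ we get $(k)e_n<k+1$ and
  $(k-1)e_n^{-1}<k$, that is, $|(k)e_n-k|<1$. Negative integers are treated
  symmetrically, and so $e_n\in C$.
\end{proof}

Let $m_1,\ldots,m_{80}$ be the list $1,3,\ldots,79,2,4,\ldots,80$.

\begin{lem}\label{lem-factor}
  Every $e\in C$ can be written as $\prod_{j=1}^{80}{h_j}^{f^{m_j}}$ with
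  $h_1,\ldots,h_{80}\in K$.
\end{lem}
\begin{proof}
  Since $e\in C$, there is $e'\in G$ which fixes the odd integers and agrees
  with $e$ on the even integers. Then $e=e''e'$, where $e''$ fixes the even
  integers. So $e''$ is the product of its restrictions to the intervals
  $(m-1,m+1)$ with $m$ odd. Collecting these according to the residue of $m$
  modulo $80$ shows that $e''\in K^{f}K^{f^3}\cdots K^{f^{79}}$. In the same
  way, $e'\in K^{f^2}K^{f^4}\cdots K^{f^{80}}$.
\end{proof}

\section{Proof of the Main Theorem}\label{section-main}

For $r=1,2,3$, choose a piecewise linear $s_r\in G_{r+1}$ with $(-r)s_r=r$. The
images of $J_r$ under the powers of $s_r$ are then pairwise disjoint
subintervals of $J_{r+1}$. We define three elements of $G_4$ by
$$s=s_1,\qquad u=s_3,\qquad t=\prod_{i\in\Z}{s_2}^{u^i}.$$
Thus $t$ commutes with $u$ and agrees with $s_2$ on $J_3$.

\begin{lem}\label{lem-root}
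  For every sequence $(h_n)_{n\in\N}$ in $G_1$, there is $x\in G_4$ such that
  $$x^2=u^2\qquad\text{and}\qquad [s,[t^n,x]]=h_n\quad\text{for all }n\in\N.$$
\end{lem}
\begin{proof}
  Define
  $$y_n=\prod_{m\geq0}{h_n}^{s^m}\in G_2,\qquad
    y=\prod_{n\geq1}{y_n}^{t^{-n}}\in G_3,\qquad
    z=\prod_{i\in\Z}\bigl(y^{(-1)^i}\bigr)^{u^i}\in G_4.$$
  The factors of these products are supported in the disjoint intervals
  $(J_1)s^m$, $(J_2)t^{-n}$ and $(J_3)u^i$, respectively.

  Since the signs alternate, $z^u=z^{-1}$, and so we may put $x=zu=uz^{-1}$.
  Then $x^2=uz^{-1}\cdot zu=u^2$. As $t$ commutes with $u$,
  $$[t^n,x]=t^{-n}\,zu^{-1}\,t^n\,uz^{-1}=z^{t^n}z^{-1}.$$
  Now $z$ agrees with $y$ on the $t$-invariant interval $J_3$. Hence, on $J_2$,
  the map $z^{t^n}$ agrees with $y_n$ and the map $z$ is the identity. It
  follows that $[t^n,x]$ agrees with $y_n$ on $J_2$, which contains $\supp(s)$.
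  Therefore
  $$[s,[t^n,x]]=s^{-1}s^{[t^n,x]}=s^{-1}s^{y_n}=({y_n}^s)^{-1}y_n=h_n,$$
  where the last equality holds because ${y_n}^s=\prod_{m\geq1}{h_n}^{s^m}$.
\end{proof}

Next we place $x$, $t$ and $s$ side by side in a single automorphism.

\begin{lem}\label{lem-pair}
  For every sequence $(h_n)_{n\in\N}$ in $K$, there is $g\in G$ such that
  $$(g^2)^{f^{40}}=g^{-2}\qquad\text{and}\qquad
    \bigl[g^{f^{-24}},\bigl[(g^{f^{-8}})^n,g\bigr]\bigr]=h_n
    \quad\text{for all }n\in\N.$$
\end{lem}
\begin{proof}
  The intervals $J_4+8m$, $m\in\Z$, are disjoint, so we may identify a sequence
  $(\gamma_m)_{m\in\Z}$ in $G_4$ with $\prod_m{\gamma_m}^{f^{8m}}\in G$. Such
  sequences multiply entry by entry, and conjugation by $f^{-8j}$ turns
  $(\gamma_m)_{m\in\Z}$ into $(\gamma_{m+j})_{m\in\Z}$.

  In these terms, $h_n$ has an entry $h_{n,k}\in G_1$ in position $10k$ for each
  $k\in\Z$, and its other entries are trivial. Let $x_k$ be the element provided
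  by Lemma \ref{lem-root} for the sequence $(h_{n,k})_{n\in\N}$. Define
  $g=(\gamma_m)_{m\in\Z}$ by the following table, for all $k\in\Z$:
  $$\begin{array}{c|ccccc|ccccc}
    j & 0&1&2&3&4&5&6&7&8&9\\ \hline
    \rule{0pt}{2.6ex}\gamma_{10k+j} & x_k & t & \id & s & \id &
    u^{-1} & t^{-1} & \id & s^{-1} & \id
  \end{array}$$
  Since $x_k^2=u^2$ for every $k$, we have $\gamma_{m-5}^2=\gamma_m^{-2}$ for
  every $m$. This is the first assertion.

  The entry of the double commutator in position $m$ is
  $[\gamma_{m+3},[\gamma_{m+1}^n,\gamma_m]]$. For $m=10k$, this is
  $[s,[t^n,x_k]]=h_{n,k}$. For any other $m$, either one of $\gamma_m$ and
  $\gamma_{m+1}$ is trivial, or they are $u^{-1}$ and $t^{-1}$. In both cases
  they commute, and the entry is trivial. So the double commutator equals $h_n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  We first define the words. Let $a$ and $b$ be letters, let $c$ abbreviate
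  $a^{40}b$, and for $n\in\N$ and $i\geq0$ put
  $$v_n=\bigl[c^{a^{-24}},\bigl[(c^{a^{-8}})^n,c\bigr]\bigr],\qquad
    V_i=\prod_{j=1}^{80}{v_{80i+j}}^{a^{m_j}},\qquad
    W_n=V_0^{2n}\,V_n\,V_0^{-2n}.$$
  Write $W_n$ out in the symbols $a^{\pm1}$ and $b^{\pm1}$, and let
  $w_n\in\{a,b\}^+$ be the result of the replacements
  \begin{equation}\label{eq-replace}
    a^{-1}\longmapsto a^{39}ba^{80}ba^{40}b^2,\qquad
    b^{-1}\longmapsto a^{40}ba^{80}ba^{40}b.
  \end{equation}

  Now let $(g_n)_{n\in\N}$ be any sequence in $G$, and take $p$ and
  $e_0,e_1,\ldots$ from Lemma \ref{lem-shrink}. By Lemma \ref{lem-factor}, there
  are $h_1,h_2,\ldots\in K$ with $e_i=\prod_{j=1}^{80}{h_{80i+j}}^{f^{m_j}}$ for
  all $i\geq0$. Take $g$ from Lemma \ref{lem-pair} for this sequence, and
  evaluate all words at
  $$a=f,\qquad b=f^{-40}g.$$
  Then $c$ takes the value $g$. Hence $v_n$, $V_i$ and $W_n$ take the values
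  $h_n$, $e_i$ and ${g_n}^p$, respectively. Moreover,
  $$ba^{40}ba^{80}ba^{40}b=f^{-40}g^2f^{40}g^2=\id,$$
  so the replacements \eqref{eq-replace} do not change the value of any word.
  Thus $w_n$ also takes the value ${g_n}^p$. Conjugating by $p^{-1}$, we
  conclude that the homomorphism $\{a,b\}^+\to G$ given by $a\mapsto pfp^{-1}$
  and $b\mapsto pf^{-40}gp^{-1}$ sends $w_n$ to $g_n$ for every $n\in\N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-extra}]
  The words $v_n$ and $V_n$ have length $O(n)$, and $V_0$ does not depend on
  $n$. Hence $W_n$ and $w_n$ have length $O(n)$. The only property of $\Q$ used
  above is that it is a subfield of $\R$. So the proof applies word for word to
  $\aut(\R,\leq)=\homeo$, with the same $w_n$.
\end{proof}

\end{document}
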